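\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\lcc{\operatorname{{\mathcal L}^{\vee}}}
\newcommand\V{\bigvee}
\newcommand\ipi{{\mathcal I}}
\newcommand\pu{{\mathcal U}}
\newcommand\SL{\mathsf{SL}}
\newcommand\Sh{\mathsf{Sh}}
\newcommand\Mod{\mathsf{Mod}}
\newcommand\Rel{\mathsf{Rel}}
\newcommand\Kar{\mathsf{Kar}}
\newcommand\End{\operatorname{End}}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\Pow{\mathcal P}

\begin{document}

\title{Morita rigidity of pseudogroups and toposes}
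\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two pseudogroups are Morita equivalent exactly when their quantales have equivalent categories of modules. The equivalence is not assumed to respect any involution or inner product: every invertible bimodule turns out to be the completion of an equivalence bimodule. More generally, every elementary topos can be recovered, together with its equivalences, from the bare category of its sup-lattices. For arbitrary modular quantal frames the corresponding statement is false.
\end{abstract}

\keywords{Pseudogroups, Morita equivalence, quantales, \'etale groupoids, toposes, sup-lattices}

\maketitle

\tableofcontents

\section{Introduction}

Pseudogroups, the inverse semigroups that have all compatible joins and a multiplication preserving them, are the algebraic form of localic \'etale groupoids. A pseudogroup $S$ can be completed to a quantale $\lcc(S)$, which plays the part of a convolution algebra \cite{Resende2007}. Lawson and Resende \cite{LR}, building on work of Quijano and Resende \cite{QR}, showed that pseudogroups $S$ and $T$ are Morita equivalent if and only if $\lcc(S)$ and $\lcc(T)$ have equivalent categories of \emph{sheaves}. They also characterized this relation by means of bimodules that carry two inner products. All of this uses the involutions of the quantales.

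Quantales also have a Morita theory copied from that of rings, which ignores involutions. It was begun by Borceux and Vitale \cite{BV} and developed in \cite{Stubbe,Mes,RR}. We call two quantales \emph{module equivalent} if their categories of \emph{all} modules are equivalent as ordinary categories. Equivalent categories of sheaves are known to give module equivalent quantales; see \cite{Pitts} and \cite[\S8]{Mes}. The converse is known for frames \cite{BV}, that is, for pseudogroups consisting of idempotents. Beyond that case it has not been expected: the introduction of \cite{QR} states that the theory of \cite{BV} does not coincide with the groupoid theory on inverse quantal frames.

Our aim is to prove the converse and to find out how far it extends. There are three main theorems. The first says that the involutions and inner products of \cite{LR} come for free. It is the counterpart of Beer's theorem \cite{Beer} that unital $C^*$-algebras which are Morita equivalent as rings are strongly Morita equivalent.

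\begin{maintheorem}\label{theoremA}
Two pseudogroups $S$ and $T$ are Morita equivalent if and only if the quantales $\lcc(S)$ and $\lcc(T)$ are module equivalent. Moreover, every invertible $\lcc(S)$-$\lcc(T)$-bimodule is isomorphic to $\lcc(X)$ for some $(S,T)$-equivalence bimodule $X$.
\end{maintheorem}

The modules of $\lcc(S)$ are the sup-lattices in the classifying topos of the groupoid of $S$. The second theorem removes every hypothesis on the topos. Write $\SL(\E)$ for the category of sup-lattices in $\E$, with no monoidal or other additional structure.

\begin{maintheorem}\label{theoremB}
For elementary toposes $\E$ and $\F$, the functor $\phi\mapsto\SL(\phi)$ is an equivalence from the groupoid of equivalences $\E\to\F$ to the groupoid of equivalences $\SL(\E)\to\SL(\F)$. The topos $\E$ is recovered from $\SL(\E)$ as the category of discrete projective objects and left adjoint morphisms.
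\end{maintheorem}

The quantales that present Grothendieck toposes are called Grothendieck quantales. They are modular, and one may ask whether modularity is all that is needed. The third theorem answers this.

\begin{maintheorem}\label{theoremC}
Suppose that $Q$ and $R$ are module equivalent modular quantales. If one of them is a Grothendieck quantale, then so is the other and their categories of sheaves are equivalent. If neither is, the categories of sheaves can be inequivalent, even for quantal frames with five elements.
\end{maintheorem}

\begin{remark}
The proofs of Theorems~\ref{theoremA} and~\ref{theoremB} are independent of each other. All our quantales are unital, and we make no claim about the non-unital quantales of open groupoids that are not \'etale.
\end{remark}

\section{Background}

\subsection{Quantales and their modules}

A \emph{quantale} $Q$ is a monoid in the category of sup-lattices. Its unit is $e_Q$, its top element is $\top$, and $Q_0=\{a\in Q: a\le e_Q\}$. We write $\SL_Q$ for the category of right $Q$-modules, which are the sup-lattices with a unital action of $Q$ that preserves joins in each variable. If $Q$ is involutive, left modules give an isomorphic category. So $Q$ and $R$ are module equivalent if $\SL_Q\simeq\SL_R$. A $Q$-$R$-bimodule $X$ is \emph{invertible} if $-\otimes_Q X\colon\SL_Q\to\SL_R$ is an equivalence. An idempotent $e$ of a quantale $L$ is \emph{full} if $e_L$ is a join of elements of the form $aeb$.

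The next notion imitates the linking algebra of \cite{BGR}, without its involution.

\begin{definition*}
A \emph{linking quantale} for $Q$ and $R$ is a quantale $L$ with idempotents $e$ and $f$ such that
\[
e\vee f=e_L,\qquad ef=fe=0,\qquad eLe=Q,\qquad fLf=R,
\]
and such that there are elements $x_i,x'_j\in eLf$ and $y_i,y'_j\in fLe$ with
\begin{equation}\label{eq:full}
e=\V_i x_iy_i\qquad\text{and}\qquad f=\V_j y'_jx'_j.
\end{equation}
\end{definition*}

The following belongs to the standard Morita theory of quantales \cite{BV,Mes}. Part (1) is in \cite[\S6]{Mes}, and the appendix contains a proof of part (2).

\begin{proposition}\label{prop:morita}
\leavevmode
\begin{enumerate}
\item If $e$ is a full idempotent of $L$, then $L$ and $eLe$ are module equivalent.
\item Module equivalent quantales $Q$ and $R$ have a linking quantale $L$. Given an invertible $Q$-$R$-bimodule, $L$ can be chosen so that $eLf$ is isomorphic to it.
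\end{enumerate}
\end{proposition}

\subsection{Pseudogroups}

Our terminology for inverse semigroups is that of \cite{Lawson}. Elements $s,t$ are \emph{compatible} if $s^{-1}t$ and $st^{-1}$ are idempotents. Elements with a common upper bound in the natural order are compatible.

We need the following facts from \cite{Resende2007}; see also \cite[\S4.2]{LR}. For a pseudogroup $S$, the quantale $\lcc(S)$ consists of the order-ideals of $S$ that are closed under compatible joins. Every monoid homomorphism from $S$ to a quantale that preserves compatible joins extends to a quantale homomorphism on $\lcc(S)$. The \emph{inverse quantal frames} are, up to isomorphism, the involutive quantales $\lcc(S)$. In such a quantale $Q$, the \emph{partial units}
\[
Q_\ipi=\{s\in Q: ss^*\le e_Q,\ s^*s\le e_Q\}
\]
form a pseudogroup in which $s^{-1}=s^*$ and whose set of idempotents is $Q_0$. The map $J\mapsto\V J$ is an isomorphism $\lcc(Q_\ipi)\to Q$, so every element of $Q$ is a join of partial units. Also, $\lcc(S)_\ipi\cong S$.

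Two pseudogroups are \emph{Morita equivalent} if their categories $S$-$\Mod$ and $T$-$\Mod$ of pseudogroup modules \cite[\S3.2]{LR} are equivalent. A pseudogroup $U$ is a \emph{sup-enlargement} of $S=eUe$ if $S=SUS$ and every element of $U$ is a compatible join of elements of $USU$. Equivalence bimodules and biprincipal bisheaves are defined in \cite[\S5]{LR}. We use all these notions only through the next statement.

\begin{theorem}[{\cite[Th.~2, 3, 4.8, 6.2, Lemma 5.16]{LR}}]\label{thm:LR}
\leavevmode
\begin{enumerate}
\item The category $S$-$\Mod$ is equivalent to the category of $\lcc(S)$-sheaves.
\item Two pseudogroups are Morita equivalent if and only if they have a joint sup-enlargement.
\item If $U$ is a joint sup-enlargement of $S=eUe$ and $T=fUf$, then $X=eUf$ is an $(S,T)$-equivalence bimodule with inner products $xy^{-1}$ and $x^{-1}y$. The order-ideals of $X$ that are closed under compatible joins form a biprincipal $\lcc(S)$-$\lcc(T)$-bisheaf $\lcc(X)$.
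\end{enumerate}
\end{theorem}

\section{Linking quantales}

This section shows that a linking quantale for two inverse quantal frames is itself an inverse quantal frame. The difficulty is that it is given without an involution.

\subsection{Partial inverses}

We begin with a version of the partial units of \cite{Resende2007,Resende2018} that needs no involution.

\begin{definition*}
A quantale $L$ has a \emph{localic base} if every element of $L_0$ is idempotent. A \emph{partial inverse} of $s\in L$ is an element $t$ such that
\[
st\le e_L,\qquad ts\le e_L,\qquad sts=s,\qquad tst=t.
\]
The set of elements that have a partial inverse is denoted by $L_\pu$.
\end{definition*}

\begin{lemma}\label{lem:units}
Suppose that $L$ has a localic base. Then $L_\pu$ is a pseudogroup whose set of idempotents is $L_0$. Its multiplication, natural order and compatible joins are those of $L$. If $L$ is an inverse quantal frame, then $L_\pu=L_\ipi$.
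\end{lemma}

\begin{proof}
For $a,b\in L_0$ we have $ab\le a\wedge b=(a\wedge b)^2\le ab$, so the elements of $L_0$ commute. Let $t$ and $t'$ be partial inverses of $s$ and $s'$. Then $(ss')(t't)$ and $(t't)(ss')$ lie in $L_0$, and
\[
(ss')(t't)(ss')=s(s't')(ts)s'=s(ts)(s't')s'=ss'.
\]
Similarly $(t't)(ss')(t't)=t't$. So $L_\pu$ is a regular monoid, and it contains $L_0$. If $s^2=s$, then $t=(ts)(st)\in L_0$. Hence $t^2=t$ and $s=(st)(ts)\in L_0$. The idempotents of $L_\pu$ are therefore the elements of $L_0$. Since they commute, $L_\pu$ is an inverse monoid, and $t=s^{-1}$.

The natural order is clearly contained in the order of $L$. Conversely, suppose that $s,s'\in L_\pu$ and $s\le s'$ in $L$. Then $s'^{-1}s\le s'^{-1}s'\le e_L$. So $s'^{-1}s$ is idempotent and equals its inverse $s^{-1}s'$. Thus
\[
ss^{-1}s'\le s=ss^{-1}s\le ss^{-1}s',
\]
and $s$ is below $s'$ in the natural order.

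Given a compatible family $(s_i)$, put $s=\V s_i$ and $t=\V s_i^{-1}$. Compatibility gives $st,ts\le e_L$. Hence $s\ge sts\ge\V s_is_i^{-1}s_i=s$, and likewise $tst=t$. So $s\in L_\pu$. It is the join in $L_\pu$ because the two orders agree, and distributivity is inherited from $L$.

Finally, let $L$ be an inverse quantal frame. Then $L_\ipi\subseteq L_\pu$. Any $s\in L_\pu$ is a join of partial units $s_i$, and these are compatible because they are bounded by $s$. Hence $ss^*=\V_{i,j}s_is_j^{-1}\le e_L$, and similarly $s^*s\le e_L$.
\end{proof}

Now let $L$ be a linking quantale for inverse quantal frames $Q$ and $R$. If $a\le e\vee f$, then $eaf=fae=0$. So $a=eae\vee faf$ is the join of two orthogonal idempotents, and $L$ has a localic base. Put
\[
U=L_\pu\qquad\text{and}\qquad X=eUf.
\]
The inverse of an element of $eUe$ lies in $eUe$. Hence $eUe=Q_\pu=Q_\ipi$, and similarly $fUf=R_\ipi$. At this point $X$ might consist of $0$ alone. The key step is to show that it is large.

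\begin{lemma}\label{lem:key}
We have $e=\V_{\gamma\in X}\gamma\gamma^{-1}$ and $f=\V_{\gamma\in X}\gamma^{-1}\gamma$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first equation. From \eqref{eq:full},
\[
e=\V_i x_ify_i=\V_{i,j}(x_iy'_j)(x'_jy_i).
\]
Fix $i$ and $j$, omit them from the notation, and put $a=xy'$ and $b=x'y$. These are elements of $Q$ with $ab\le e$. The element $ab$ is the join of the products $h=st$ of partial units $s\le a$ and $t\le b$. It is therefore enough to write each such $h$ as $\gamma\gamma^{-1}$ with $\gamma\in X$.

Since $h\le e$, it is idempotent. The partial unit $u=stt^{-1}=ht^{-1}$ satisfies
\[
u\le a,\qquad u^{-1}=th\le b,\qquad uu^{-1}=h.
\]
Put $k=u^{-1}u$. Then
\[
ak\le abu\le u=uk\le ak
\qquad\text{and}\qquad
kb\le u^{-1}ab\le u^{-1}=ku^{-1}\le kb,
\]
so $ak=u$ and $kb=u^{-1}$. Now define
\[
\gamma=ux',\qquad \delta=y'u^{-1},\qquad g=\delta\gamma=y'kx'.
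\]
We have $g\le y'x'\le f$, and hence $g^2=g$. Moreover,
\[
\gamma=akx'=xg\qquad\text{and}\qquad\delta=y'kb=gy.
\]
It follows that $\gamma\delta\gamma=\gamma g=\gamma$, that $\delta\gamma\delta=g\delta=\delta$, and that
\[
\gamma\delta=xgy=akb=(ak)(kb)=uu^{-1}=h.
\]
So $\delta$ is a partial inverse of $\gamma\in eLf$, and $h=\gamma\gamma^{-1}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:linking}
Let $L$ be a linking quantale for inverse quantal frames $Q$ and $R$. Then $U=L_\pu$ is a joint sup-enlargement of $Q_\ipi$ and $R_\ipi$, and the map
\[
\epsilon\colon\lcc(U)\to L,\qquad J\mapsto\V J,
\]
is an isomorphism of quantales. In particular, $L$ is an inverse quantal frame for an involution that extends those of $Q$ and $R$.
\end{theorem}

\begin{proof}
Put $C=X\cup\{e\}\subseteq eU$. Lemma~\ref{lem:key} gives $e_L=\V_{c\in C}c^{-1}c$. So for all $w\in L$,
\begin{equation}\label{eq:expand}
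w=\V_{c,d\in C}c^{-1}(cwd^{-1})d,\qquad\text{where }cwd^{-1}\in Q.
\end{equation}
If $w\in U$, this expresses $w$ as a compatible join of elements of $UQ_\ipi U$. Clearly $Q_\ipi UQ_\ipi=Q_\ipi$. So $U$ is a sup-enlargement of $Q_\ipi$, and by symmetry of $R_\ipi$.

By Lemma~\ref{lem:units} and the universal property of $\lcc(U)$, the map $\epsilon$ is a homomorphism. It is surjective by \eqref{eq:expand}, since each $cwd^{-1}$ is a join of partial units of $Q$.

For injectivity we must show that if $J\in\lcc(U)$, $w\in U$ and $w\le\V J$, then $w\in J$. Fix $c,d\in C$ and let
\[
K=\{s\in Q_\ipi: c^{-1}sd\in J\}.
\]
Then $K\in\lcc(Q_\ipi)$ and $cJd^{-1}\subseteq K$. So the partial unit $cwd^{-1}$ lies below $\V K$. Since $\lcc(Q_\ipi)\to Q$ is an order isomorphism, $cwd^{-1}\in K$. Thus every term of the compatible join \eqref{eq:expand} belongs to $J$, and so does $w$.

The involution transported along $\epsilon$ is $\V s_i\mapsto\V s_i^{-1}$. On $Q$ and on $R$ this is the given involution.
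\end{proof}

We can now deduce the first result announced in the Introduction.

\begin{proof}[Proof of Theorem~\ref{theoremA}]
Suppose that $S$ and $T$ are Morita equivalent. By Theorem~\ref{thm:LR}(2) they have a joint sup-enlargement $U$, with $S=eUe$ say. The principal ideal $e^\downarrow$ is a full idempotent of $\lcc(U)$, because the identity of $U$ is a join of elements of $UeU$. The corner $e^\downarrow\lcc(U)e^\downarrow$ consists of those $J$ that are contained in $eUe$, so it is $\lcc(S)$. By Proposition~\ref{prop:morita}(1), $\lcc(S)$ is module equivalent to $\lcc(U)$. The same holds for $\lcc(T)$.

Conversely, if $\lcc(S)$ and $\lcc(T)$ are module equivalent, they have a linking quantale $L$. Theorem~\ref{thm:linking} provides a joint sup-enlargement $U$ of $S$ and $T$, which are therefore Morita equivalent.

Finally, any invertible bimodule has the form $eLf$ for such an $L$. Under $\epsilon$ it corresponds to the set of those $J\in\lcc(U)$ that are contained in $X=eUf$. By Theorem~\ref{thm:LR}(3), $X$ is an equivalence bimodule. Its order and compatibility relation are those of $U$, so this set is $\lcc(X)$.
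\end{proof}

\begin{remark}
Thus every invertible bimodule between inverse quantal frames is a biprincipal bisheaf. Paseka's strong Morita equivalence of involutive quantales \cite{Paseka} lies between the two relations compared in Theorem~\ref{theoremA}. Indeed, a biprincipal bisheaf is an imprimitivity bimodule, and an imprimitivity bimodule forms a Morita context with its conjugate \cite[\S3]{Paseka2}. So on inverse quantal frames the definitions of \cite{BV}, \cite{Paseka} and \cite{QR} all give the same equivalence relation.
\end{remark}

\section{Sup-lattices in a topos}

In an arbitrary topos there need not be enough partial units to repeat the argument above. Instead, we characterize the power objects among all sup-lattices in purely categorical terms.

\subsection{Background on relations}

An \emph{ordered category} is a category enriched in posets. We compose from right to left. An arrow $f\colon Y\to X$ is a \emph{map} if it has a right adjoint, that is, an arrow $g$ with $fg\le 1_X$ and $1_Y\le gf$. If $f\le f'$ are maps, then their right adjoints satisfy $g'\le g$.

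\begin{definition*}
An object $X$ of an ordered category is \emph{discrete} if, for every object $Y$ and all maps $f,f'\colon Y\to X$, the inequality $f\le f'$ implies $f=f'$.
\end{definition*}

The ordered category $\Kar(\mathcal A)$ is obtained by splitting all the idempotents of $\mathcal A$. Its objects are the pairs $(Y,p)$ with $p\colon Y\to Y$ idempotent. Its arrows $(Y,p)\to(Z,q)$ are the $a$ with $qap=a$, and the identity of $(Y,p)$ is $p$.

An \emph{allegory} \cite{FS} is an ordered category with binary meets of parallel arrows and a monotone involution $a\mapsto a^\circ$, fixing objects and reversing composition, that satisfies the \emph{modular law}
\[
ab\wedge c\le a(b\wedge a^\circ c),\qquad\text{or equivalently}\qquad ab\wedge c\le(a\wedge cb^\circ)b.
\]
In an allegory, the arrows below an identity are idempotent and commute. Putting $l(a)=1\wedge aa^\circ$ and $r(a)=1\wedge a^\circ a$, we have $a=l(a)a=a\,r(a)$.

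The relations in an elementary topos $\E$ form an allegory $\Rel(\E)$. Its maps are the graphs of the morphisms of $\E$, the right adjoint of a map $h$ is $h^\circ$, and every relation has the form $hk^\circ$ with $h$ and $k$ maps. We view a relation $a\colon Y\to X$ as a subobject of $X\times Y$ and write $x\mathrel{a}y$ in the internal language.

The category $\SL(\E)$ of complete lattices in $\E$ and join-preserving morphisms is monadic over $\E$. The free sup-lattice on $X$ is the power object $\Pow X$. The free sup-lattices, with the pointwise order on morphisms, form an ordered category equivalent to $\Rel(\E)$. Finite products in $\SL(\E)$ are biproducts. Reversing orders and passing to right adjoints is a self-duality of $\SL(\E)$. For all this see \cite[Ch.~I]{JT}.

Projectivity will always refer to all epimorphisms. Part (2) of the next lemma is due to Rosebrugh and Wood \cite{RW}.

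\begin{lemma}\label{lem:proj}
\leavevmode
\begin{enumerate}
\item Every equivalence between categories of the form $\SL(\E)$ or $\SL_Q$ preserves the order on morphisms.
\item The projective objects of $\SL(\E)$ are the retracts of power objects. They form an ordered category equivalent to $\Kar(\Rel(\E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The join of $h,k\colon M\to N$ is the composite of $\langle h,k\rangle\colon M\to N\oplus N$ with the codiagonal, and equivalences preserve biproducts.

(2) Let $h$ be an epimorphism, with right adjoint $h_*$. By self-duality $h_*$ is a monomorphism of sup-lattices, and so it is monic in $\E$. From $h_*hh_*=h_*$ we see that $h_*$ is a section of $h$ in $\E$. Hence free sup-lattices and their retracts are projective. Conversely, if $M$ is projective then the epimorphism $\V\colon\Pow M\to M$ splits. The last assertion holds because idempotents split in $\SL(\E)$.
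\end{proof}

By a \emph{discrete projective} object of $\SL(\E)$ or $\SL_Q$ we mean a discrete object of the ordered category of projective objects. By the lemma, equivalences preserve these objects and the maps between them.

\subsection{Discrete objects}

Comparable maps in an allegory are equal \cite{FS}, and symmetry is related to discreteness for ordered sheaves in \cite[\S3]{HS}. We need more than this, because a projective sup-lattice is given by an idempotent relation that need be neither reflexive nor symmetric.

\begin{lemma}\label{lem:modular}
In an allegory, suppose that $a\le a'f$, $b\le gb'$, $fg\le1$ and $cag\le 1$. Then $cab\le fb$.
\end{lemma}

\begin{proof}
The modular law gives
\[
r(a)\le 1\wedge(a^\circ a')f\le f^\circ f
\qquad\text{and}\qquad
l(b)\le 1\wedge g(b'b^\circ)\le gg^\circ.
\]
Since $r(a)$ and $l(b)$ commute,
\[
cab=ca\,l(b)\,r(a)\,b\le(cag)(fg)^\circ fb\le fb.\qedhere
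\]
\end{proof}

\begin{proposition}\label{prop:discrete}
An object of $\Kar(\Rel(\E))$ is discrete if and only if it is isomorphic to $(X,1_X)$ for some object $X$ of $\E$.
\end{proposition}

\begin{proof}
Let $f\le f'$ be maps $(Y,p)\to(X,1_X)$, with right adjoints $g\ge g'$. Then
\[
p\le gf,\qquad p\le g'f',\qquad fg'\le fg\le1,\qquad f'pg'=f'g'\le1.
\]
Lemma~\ref{lem:modular} gives $f'=f'pp\le fp=f$. So $(X,1_X)$ is discrete.

Conversely, let $(Y,p)$ be discrete. We argue in the internal language and write $x\prec y$ for $x\mathrel{p}y$. Idempotency means that $\prec$ is transitive and interpolative.

\smallskip
\noindent(1) \emph{A test object.} On $Z=Y\times Y\times Y$ define a relation $q$ by
\[
(x',m',y')\mathrel{q}(x,m,y)\iff m'=m\ \text{ and }\ x'\prec x\prec m\prec y'\prec y.
\]
This relation is transitive. It is also interpolative: given the chain above, choose $x''$ and $y''$ with $x'\prec x''\prec x$ and $y'\prec y''\prec y$, and use $(x'',m,y'')$. So $(Z,q)$ is an object of $\Kar(\Rel(\E))$.

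\smallskip
\noindent(2) \emph{Two comparable maps.} Let $\pi\colon Z\to Y$ be the first or the third projection. In both cases $q\le\pi^\circ p\pi$. Since $\pi\pi^\circ\le1$, we obtain
\[
(p\pi q)(q\pi^\circ p)\le p\pi\pi^\circ p\pi\pi^\circ p\le p
\qquad\text{and}\qquad
(q\pi^\circ p)(p\pi q)\ge qqq=q.
\]
So $f_1=p\pi_1q$ and $f_3=p\pi_3q$ are maps $(Z,q)\to(Y,p)$. Explicitly, $z\mathrel{f_1}t$ says that $z\prec x'$ for some $(x',m',y')\mathrel{q}t$. Similarly, $z\mathrel{f_3}t$ says that $z\prec y'$ for some $(x',m',y')\mathrel{q}t$. Such a triple always has $x'\prec y'$. Hence $f_1\le f_3$, and discreteness gives $f_1=f_3$. It follows that
\begin{equation}\label{eq:collapse}
x'\prec x\prec y'\prec y\ \text{ and }\ z\prec y'\quad\Longrightarrow\quad z\prec x.
\end{equation}
Indeed, choose $m$ with $x\prec m\prec y'$. Then $z\mathrel{f_3}(x,m,y)$. So $z\mathrel{f_1}(x,m,y)$, and this implies $z\prec x$.

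\smallskip
\noindent(3) \emph{Symmetry.} If $w\prec u\prec v$, choose $u'$ with $u\prec u'\prec v$. Applying \eqref{eq:collapse} to the chain $w\prec u\prec u'\prec v$, with $z=u$, gives $u\prec u$. Next, if $u\prec u\prec v\prec v$, then \eqref{eq:collapse} with $z=v$ gives $v\prec u$.

Let $s=p\wedge p^\circ$. This is a partial equivalence relation, and hence an idempotent. The first observation, together with interpolation, shows that $psp=p$. The second shows that $sps=s$. So $sp$ and $ps$ are mutually inverse arrows between $(Y,p)$ and $(Y,s)$.

Finally, let $X$ be the quotient of $\{u: u\mathrel{s}u\}$ by $s$. The graph $h\colon Y\to X$ of the partial quotient morphism satisfies $hh^\circ=1_X$ and $h^\circ h=s$. Thus $(Y,s)\cong(X,1_X)$.
\end{proof}

\subsection{Reconstruction}

An equivalence of toposes $\phi\colon\E\to\F$ carries sup-lattices to sup-lattices. This defines the equivalence $\SL(\phi)$, and $\SL(\phi)\Pow\cong\Pow\phi$.

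\begin{proof}[Proof of Theorem~\ref{theoremB}]
By Lemma~\ref{lem:proj} and Proposition~\ref{prop:discrete}, the discrete projective objects of $\SL(\E)$ are, up to isomorphism, the power objects. The maps between them are the maps of $\Rel(\E)$, that is, the morphisms of $\E$. This proves the second assertion.

Let $\Phi\colon\SL(\E)\to\SL(\F)$ be an equivalence. It preserves and reflects discrete projective objects and maps. So there are an equivalence $\phi\colon\E\to\F$ and isomorphisms
\[
\theta_X\colon\Phi(\Pow X)\to\SL(\phi)(\Pow X)
\]
that are natural with respect to maps. Both functors preserve adjunctions, and adjoints are unique. Hence $\theta$ is also natural with respect to the right adjoints of maps. Since every relation has the form $hk^\circ$, it is natural with respect to all morphisms between free sup-lattices. Every sup-lattice $M$ is, naturally in $M$, the coequalizer of a pair $\Pow\Pow M\rightrightarrows\Pow M$, and both functors preserve coequalizers. So $\theta$ extends to a natural isomorphism $\Phi\cong\SL(\phi)$.

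It remains to compare isomorphisms. A natural isomorphism $\SL(\phi)\cong\SL(\psi)$ is determined by its components at power objects, because $\Pow M\to M$ is an epimorphism. These components are invertible relations $\phi X\to\psi X$, and hence are isomorphisms in $\F$. They form the unique natural isomorphism $\phi\cong\psi$ that induces the given one.
\end{proof}

\section{Modular quantales}

We now return to quantales and examine which of their properties are responsible for Theorem~\ref{theoremA}.

\subsection{Background on Grothendieck quantales}

An involutive quantale is \emph{modular} if it is a one-object allegory, with $a^\circ=a^*$. It is a \emph{quantal frame} if its lattice is a frame. For a modular quantal frame $Q$, the category of sheaves $\Sh(Q)$ can be described as follows \cite[\S4]{HS}. Its objects are the square $Q$-valued matrices $p$, of any size, with $p=p^*=pp$, where $p^*$ is the conjugate transpose. Its morphisms $p\to q$ are the matrices $f=qfp$ with $ff^*\le q$ and $p\le f^*f$.

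A \emph{Grothendieck quantale} is a modular quantal frame $Q$ in which $\top$ is a join of elements $hk^*$ with $hh^*\le e_Q$ and $kk^*\le e_Q$. An object $B$ of a Grothendieck topos is a \emph{bound} if every object is a subquotient of a coproduct of copies of $B$. We write $\Rel(B)$ for the involutive quantale of relations on $B$.

\begin{theorem}\label{thm:groth}
\leavevmode
\begin{enumerate}
\item The Grothendieck quantales are, up to isomorphism, the $\Rel(B)$ for $B$ a bound of a Grothendieck topos $\E$, and then $\Sh(\Rel(B))\simeq\E$ \textup{(\cite[\S4]{HS}, \cite[\S3]{Henry})}.
\item In that situation, $\SL_{\Rel(B)}\simeq\SL(\E)$ \textup{(\cite[Th.~5.2]{Pitts}, \cite[Th.~8.4]{Mes})}.
\item An inverse quantal frame $Q$ is a Grothendieck quantale, and $\Sh(Q)$ is equivalent to the category of $Q$-sheaves \textup{(\cite[Ex.~4.13]{HS})}.
\end{enumerate}
\end{theorem}

Combining this with Theorems~\ref{theoremB} and~\ref{thm:LR}(1) gives the following, which contains a second proof of the first assertion of Theorem~\ref{theoremA}.

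\begin{corollary}
For a Grothendieck quantale $Q$, the topos $\Sh(Q)$ is equivalent to the category of discrete projective $Q$-modules and maps. The categories $\SL_Q$ and $\Sh(Q)$ have isomorphic groups of self-equivalences modulo natural isomorphism. When $Q=\lcc(S)$, these statements hold with $S$-$\Mod$ in place of $\Sh(Q)$.
\end{corollary}

\subsection{A Morita invariant property}

The first part of Theorem~\ref{theoremC} follows from the next result, since $\SL_Q\simeq\SL(\Sh(Q))$ for a Grothendieck quantale $Q$. Note that $R$ is not assumed to be a frame.

\begin{theorem}\label{thm:onesided}
Let $R$ be a modular quantale with $\SL_R\simeq\SL(\E)$ for a Grothendieck topos $\E$. Then $R$ is isomorphic, as an involutive quantale, to $\Rel(B)$ for some bound $B$ of $\E$. Hence $R$ is a Grothendieck quantale and $\Sh(R)\simeq\E$.
\end{theorem}

\begin{proof}
(1) \emph{The module $R$ is discrete projective.} A projective $R$-module is the image of an idempotent matrix $p=(p_{ij})$. A map from it to $R$ is a row $f=fp$ for which there is a column $g=pg$ with $f_ig_i\le e_R$ and $p_{ij}\le g_if_j$ for all $i,j$. Let $f\le f'$ be two such maps, with right adjoints $g\ge g'$. Then
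\[
p_{ij}\le g_if_j,\qquad p_{jk}\le g'_jf'_k,\qquad f_jg'_j\le e_R,\qquad f'_ip_{ij}g'_j\le f'_jg'_j\le e_R.
\]
Lemma~\ref{lem:modular} gives $f'_ip_{ij}p_{jk}\le f_jp_{jk}\le f_k$. Taking the join over $i$ and $j$ yields $f'=f'pp\le f$.

By Lemma~\ref{lem:proj} and Proposition~\ref{prop:discrete}, the equivalence sends $R$ to a power object $\Pow B$. So $R\cong\End(\Pow B)\cong\Rel(B)$ as quantales, and we identify them.

\smallskip
\noindent(2) \emph{The object $B$ is a bound.} The sup-lattice $\Pow B$ is a generator, because $R$ is one. So each projective $\Pow X$ is a retract of a coproduct of copies of $\Pow B$. This coproduct is $\Pow B'$, where $B'$ is a coproduct of copies of $B$. Thus there are relations $a\colon B'\to X$ and $b\colon X\to B'$ with $ab=1_X$. The relation $h=a\wedge b^\circ$ satisfies $hh^\circ=1_X$. It is therefore the graph of an epimorphism from a subobject of $B'$ onto $X$.

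\smallskip
\noindent(3) \emph{The given involution $*$ is the converse $\circ$.} Let $h\in\Rel(B)$ be the graph of a partial morphism, so that $hh^\circ\le1$. Put $d=1\wedge h^\circ h$, so that $h=hd$ and $h^\circ=dh^\circ$. The two forms of the modular law for $*$, applied to $d=h^\circ h\wedge d$, give
\[
d\le h^*h\qquad\text{and}\qquad d\le h^\circ(h^\circ)^*.
\]
Hence
\[
h^\circ=dh^\circ\le h^*hh^\circ\le h^*
\qquad\text{and}\qquad
h=hd\le hh^\circ(h^\circ)^*\le(h^\circ)^*.
\]
The second inequality says that $h^*\le h^\circ$, so $h^*=h^\circ$. Since $B$ is a bound, every subobject of $B\times B$ is covered by subobjects of $B$. Every relation on $B$ is therefore a join of relations $hk^\circ$, where $h$ and $k$ are graphs of partial morphisms. So the two involutions agree everywhere.
\end{proof}

\subsection{A counterexample}

The following example completes the proof of Theorem~\ref{theoremC}. It adapts the observation of Freyd and Scedrov \cite{FS} that a modular lattice, with join as composition, is a one-object allegory.

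\begin{example}
Let $D=\{0,e,a,b,\top\}$ be the distributive lattice in which $0<e<a,b<\top$ and $a,b$ are incomparable. Define $xy=x\vee y$ if $x$ and $y$ are non-zero, and $xy=0$ otherwise. This makes $D$ a commutative quantal frame with unit $e$. Let $D_1$ be $D$ with the identity as involution, and let $D_2$ be $D$ with the involution that exchanges $a$ and $b$. Both are modular, since for non-zero $x,y,z$ we have
\[
xy\wedge z=(x\vee y)\wedge z\le x\vee(y\wedge z)\le x(y\wedge x^*z).
\]
They have the same underlying quantale, and hence the same modules.

We compute their sheaves. Let $P$ be the poset of non-zero elements fixed by the involution, and let $p=p^*=pp$ be a matrix. The condition $p_{ij}\ne0$ is a partial equivalence relation on the indices. Within one of its classes we have
\[
p_{ij}\vee p_{jk}=p_{ij}p_{jk}\le p_{ik}
\]
for all $i,j,k$. So $p$ is constant on that class, with a value $c\in P$. This block is isomorphic to the $1\times1$ matrix $(c)$, by way of the row whose entries all equal $c$. Every sheaf is thus isomorphic to a diagonal matrix with diagonal entries in $P$.

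Let $f$ be a morphism between diagonal matrices $(c_i)$ and $(d_j)$. Each entry $f_{ji}=d_jf_{ji}c_i$ is either $0$ or at least $c_i\vee d_j$. The two inequalities required of $f$ then say that each column has exactly one non-zero entry $f_{ji}$, and that this entry is $d_j$. So $f$ amounts to a function $\sigma$ between the index sets with $c_i\le d_{\sigma(i)}$ for all $i$.

The category of sheaves is therefore the free completion of $P$ under coproducts, and the isomorphism classes of its connected objects are the elements of $P$. There are four of these for $D_1$ and two for $D_2$. Hence $\Sh(D_1)$ and $\Sh(D_2)$ are not equivalent.
\end{example}

\appendix

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:morita}(2)]
In a category of quantale modules, epimorphisms are surjective. Also, the canonical morphism from a coproduct to the corresponding product is invertible \cite[\S3]{Mes}. The join of a family $h_i\colon M\to N$ is the composite
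\[
M\xrightarrow{\ \langle h_i\rangle\ }\prod_iN\cong\coprod_iN\longrightarrow N.
\]
So an equivalence $\Phi\colon\SL_Q\to\SL_R$ preserves arbitrary joins of parallel morphisms. Putting $M=\Phi(Q)$, we obtain a quantale isomorphism $Q\cong\End(M)$.

Let $L=\End(M\oplus R)$, and let $e$ and $f$ be the projections onto the two summands. Then $e\vee f=e_L$ and $ef=fe=0$, while
\[
eLe\cong Q,\qquad fLf\cong R,\qquad eLf\cong\SL_R(R,M)\cong M.
\]
Both $M$ and $R$ are projective generators of $\SL_R$, so each is a retract of a coproduct of copies of the other. If $M\to\coprod_iR\to M$ is the identity, with components $y_i\colon M\to R$ and $x_i\colon R\to M$, then $e=\V_ix_iy_i$. The other equation in \eqref{eq:full} is obtained in the same way. Finally, if $\Phi=-\otimes_QX$, then $M\cong X$ as a $Q$-$R$-bimodule.
\end{proof}

\end{document}
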